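\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\tr}{\mathop{\sf tr}\nolimits}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathsf{P}}

\begin{document}

\centerline{\large\bf Operators associated with Young diagrams}
\centerline{\large\bf and their action on monomials}

\vspace{1cm}

{\footnotesize
We give a short proof of a theorem of Mironov, Morozov and Natanzon: the
differential operators $\W(\Delta)$ represent the algebra $A_\infty$ of Young
diagrams faithfully, and they are diagonal in the basis of Schur functions, with
normalized characters as eigenvalues. Applied to any monomial in the entries of a
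matrix, $\W(\Delta)$ permutes the column indices of the factors. Both claims are
read off from this fact. The proof uses only the Leibniz rule, Schur's lemma for
the symmetric group and the Frobenius character formula.
}

\bigskip

\tableofcontents
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{{\bf Introduction}}

The centers of the group algebras of all the symmetric groups $S_n$ are quotients
of one algebra $A_\infty$, whose basis is labelled by the Young diagrams of all
degrees \cite{IK}. Mironov, Morozov and Natanzon \cite{MMN1,MMN} attached to each
diagram $\Delta$ a differential operator $\W(\Delta)$ in the entries of an infinite
matrix $X$. The main result of \cite{MMN} (Theorems 4.1 and 5.1 there) has two
parts: these operators form an algebra isomorphic to $A_\infty$, and the Schur
functions are a complete system of their eigenfunctions, with explicit eigenvalues.
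The proof in \cite{MMN} compares two recursive multiplication rules, and then uses
the center of $U(gl(N))$, Weyl's theorem and the limit $N\to\infty$.

In the present paper both parts are deduced from a single identity,
Lemma~\ref{key}. It says that on a monomial of degree $n$ the operator
$\W(\Delta)$ acts as a central element of $\C[S_n]$, by permuting the column
indices. The isomorphism follows by applying the identity twice, and the
eigenfunctions by summing it against a character.

The closest earlier work is on Capelli-type identities for the Schur--Weyl duality.
Kerov and Olshanski \cite{KO} matched normalized conjugacy classes with central
elements of $U(gl(N))$. Okounkov \cite[s.4]{O} and Okounkov and Olshanski
\cite[s.7, s.15]{OO} proved identities of this kind by realizing the tensor space
as the span of the multilinear monomials $X_{i_11}\cdots X_{i_nn}$ and
differentiating these monomials. The computation in Lemma~\ref{key} is theirs, and
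the facts in section 2 are from \cite{IK}. In that setting, the way from tensors
to Schur functions leads through the Schur--Weyl duality and the irreducible
$gl(N)$-modules. The simplification made here is to do the computation on all
monomials, with repeated indices allowed and with $N=\infty$ from the start.
Traces and Schur functions are sums of such monomials, so that step disappears: no
Lie algebra, duality theorem or limit is needed.

Class multiplication has also been studied in the variables $p_r=\tr X^r$. The
operators were found by Goulden \cite{G} for transpositions and by Goupil,
Poulalhon and Schaeffer \cite{GPS} in general. Lascoux and Thibon \cite{LT} derived
them from Gaussian matrix integrals, and Thibon \cite{T} recently recovered
$A_\infty$ from them. Sun \cite{S} related the operators $\W(\Delta)$ of one-row
diagrams to class sums. None of these results is used below.

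In section 2, we recall the definition of $A_\infty$. In section 3, we compute the
action of $\W(\Delta)$ on monomials. Section 4 contains the isomorphism theorem,
and section 5 the theorem on Schur functions; this completes the proof. In the
last section 6, we obtain as consequences the results of \cite{MMN} on structure
constants and Hurwitz numbers.

\section{{\bf Algebra $A_\infty$ of partial permutations}}

1. Let $\Delta=[\mu_1,\dots,\mu_l]$ be a Young diagram, possibly empty, of degree
$|\Delta|=\sum\mu_i$, with $m_r$ rows of length $r$. Put
$\kappa(\Delta)=(\prod_r m_r!\,r^{m_r})^{-1}$, so that $1/\kappa(\Delta)$ is the
order of the centralizer in $S_{|\Delta|}$ of a permutation of cyclic type
$\Delta$. We write $\Delta^q$ for $\Delta$ with $q$ unit rows appended.

A \textit{partial permutation} \cite{IK} is a pair $(B,w)$, where $B$ is a finite
subset of $\N=\{1,2,\dots\}$ and $w$ is a permutation of $\N$ fixing all points
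outside $B$. Its \textit{type} is the cyclic type of $w$ on $B$. The product is
$$(B_1,w_1)(B_2,w_2)=(B_1\cup B_2,\,w_1w_2).$$
Let $G(\Delta)$ be the formal sum of all partial permutations of type $\Delta$. A
partial permutation has finitely many factorizations into factors of types
$\Delta_1$ and $\Delta_2$. By relabelling the points, their number
$C^\Delta_{\Delta_1\Delta_2}$ depends only on its type $\Delta$. Hence
\begin{equation}\label{G}
G(\Delta_1)G(\Delta_2)=\sum_\Delta C^\Delta_{\Delta_1\Delta_2}G(\Delta),
\end{equation}
where only diagrams with
$\max(|\Delta_1|,|\Delta_2|)\le|\Delta|\le|\Delta_1|+|\Delta_2|$ occur. The
associative $\C$-algebra with the basis $G(\Delta)$ is $A_\infty$.

\begin{example}
Two transpositions are equal, or share one point, or are disjoint. This gives
$G([2])^2=G([1,1])+3G([3])+2G([2,2])$.
\end{example}

2. Let $K_n(\Delta)\in\C[S_n]$ be the sum of $w$ over all $(B,w)$ of type $\Delta$
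with $B\subset\{1,\dots,n\}$. It is invariant under conjugation, hence central.
It vanishes for $n<|\Delta|$, and it is the class sum of $\Delta$ for $n=|\Delta|$.
A union $B_1\cup B_2$ lies in $\{1,\dots,n\}$ exactly when $B_1$ and $B_2$ do, so
(\ref{G}) gives
\begin{equation}\label{KK}
K_n(\Delta_1)K_n(\Delta_2)=\sum_\Delta C^\Delta_{\Delta_1\Delta_2}K_n(\Delta).
\end{equation}

Put $k=|\Delta|$ and fix $g\in S_k$ of cyclic type $\Delta$. For an injection
$f:\{1,\dots,k\}\to\{1,\dots,n\}$, let $g_f\in S_n$ send $f(r)$ to $f(g(r))$ and
fix the points outside $\operatorname{im}f$. The pairs $(\operatorname{im}f,g_f)$
are precisely the pairs $(B,w)$ in the definition of $K_n(\Delta)$. Two injections
give the same pair if and only if they differ by an element of the centralizer of
$g$. Therefore,
\begin{equation}\label{Kf}
K_n(\Delta)=\kappa(\Delta)\sum_f g_f .
\end{equation}

\section{{\bf Action of the operators $\W(\Delta)$ on monomials}}

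1. Let $X=(X_{ac})_{a,c\in\N}$ be a matrix of commuting variables, and let $D$ be
the matrix with the entries $D_{ab}=\sum_cX_{ac}\,\partial/\partial X_{bc}$. The
operators of \cite{MMN} are
$$\W(\Delta)=\kappa(\Delta):\tr D^{\mu_1}\cdots\tr D^{\mu_l}:\,,$$
where the colons mean that all the derivatives are written to the right of all the
variables. The product of traces is $\sum_a\prod_rD_{a_ra_{g(r)}}$, with $g$ as
above. Calling the summation index in the $r$-th factor $c_{g(r)}$, we get
\begin{equation}\label{W}
\W(\Delta)=\kappa(\Delta)\sum_{a,c\in\N^k}\
\prod_{r=1}^kX_{a_rc_{g(r)}}\prod_{r=1}^k\frac{\partial}{\partial X_{a_rc_r}}\,.
\end{equation}

Only finitely many terms of (\ref{W}) act non-trivially on a given monomial, and
they preserve its multisets of row indices and of column indices. Thus
$\W(\Delta)$ acts termwise on arbitrary formal sums of monomials. An identity
between such operators can be checked on monomials, since a non-zero normally
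ordered expression does not kill the monomial that matches one of its derivatives
of lowest order.

2. For $i,j\in\N^n$ and $\sigma\in S_n$ put
$$M_{ij}(\sigma)=\prod_{t=1}^nX_{i_t\,j_{\sigma(t)}},$$
and extend $M_{ij}$ linearly to $\C[S_n]$. The entries of $i$ and $j$ may repeat,
so every monomial of degree $n$ has the form $M_{ij}(1)$.

\begin{lemma}\label{key}
For all $i,j\in\N^n$ and $u\in\C[S_n]$,
$$\W(\Delta)\,M_{ij}(u)=M_{ij}\big(u\,K_n(\Delta)\big).$$
\end{lemma}

\begin{proof}
By linearity we may take $u=\sigma\in S_n$. Since
$M_{ij}(\sigma\tau)=M_{i,\,j\circ\sigma}(\tau)$, we may take $\sigma=1$. By the
Leibniz rule, the $k$ derivatives in (\ref{W}) fall on $k$ different factors of
$\prod_tX_{i_tj_t}$, the $r$-th derivative on a factor $f(r)$:
$$\prod_{r=1}^k\frac{\partial}{\partial X_{a_rc_r}}\;M_{ij}(1)=
\sum_f\ \prod_{r=1}^k\delta_{a_r,i_{f(r)}}\,\delta_{c_r,j_{f(r)}}
\prod_{t\notin\operatorname{im}f}X_{i_tj_t},$$
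where $f$ runs over the injections $\{1,\dots,k\}\to\{1,\dots,n\}$. Multiply by
$\prod_rX_{a_rc_{g(r)}}$ and sum over $a,c$. The term labelled by $f$ becomes
$$\prod_{r=1}^kX_{i_{f(r)}\,j_{f(g(r))}}
\prod_{t\notin\operatorname{im}f}X_{i_tj_t}=M_{ij}(g_f),$$
and the claim follows from (\ref{Kf}).
\end{proof}

\begin{example}
$\W([2])\,X_{ab}X_{cd}=X_{ad}X_{cb}$, whether or not the indices are distinct.
\end{example}

3. Put $p_r=\tr X^r$, $p_\Delta=p_{\mu_1}\cdots p_{\mu_l}$ and
$\PP=\C[p_1,p_2,\dots]$. The $p_\Delta$ form a basis of $\PP$, because on diagonal
matrices the $p_r$ are the power sums in infinitely many variables. For
$u\in\C[S_n]$ put $T(u)=\sum_{i\in\N^n}M_{ii}(u)$. Each cycle of a permutation
contributes one trace, so $T(\sigma)=p_\Delta$ for $\sigma$ of cyclic type
$\Delta$. Summing Lemma~\ref{key} over $i=j$ gives
\begin{equation}\label{T}
\W(\Delta)\,T(u)=T\big(u\,K_n(\Delta)\big).
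\end{equation}
In particular, $\W(\Delta)$ preserves $\PP$.

\section{{\bf Algebra $\W_\infty$}}

Let $\W_\infty$ be the algebra generated by the operators $\W(\Delta)$.

\begin{theorem}\label{iso}
The linear map $\psi:G(\Delta)\mapsto\W(\Delta)$ is an isomorphism of algebras
$A_\infty\to\W_\infty$. These algebras are commutative, and $\W_\infty$ acts
faithfully on $\PP$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{key} twice. Since the elements $K_n(\Delta)$ are central and
satisfy (\ref{KK}),
$$\W(\Delta_1)\W(\Delta_2)M_{ij}(1)=M_{ij}\big(K_n(\Delta_1)K_n(\Delta_2)\big)=
\sum_\Delta C^\Delta_{\Delta_1\Delta_2}\W(\Delta)M_{ij}(1).$$
So $\psi$ is a homomorphism onto $\W_\infty$, and the operators commute.

Let $L=\sum_\Delta\lambda_\Delta\W(\Delta)$ be a finite sum, and let $n$ be the
least degree of a diagram with $\lambda_\Delta\ne0$. Apply $L$ to $p_1^n=T(1)$. By
(\ref{T}), the diagrams of degree greater than $n$ contribute nothing, and
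$$L\,p_1^n=n!\sum_{|\Delta|=n}\lambda_\Delta\,\kappa(\Delta)\,p_\Delta\ne0 .$$
Thus $\psi$ is injective, even after restriction to $\PP$.
\end{proof}

\section{{\bf Schur functions}}

Let $R$ be a Young diagram of degree $n$. Let $\chi_R$ be the corresponding
irreducible character of $S_n$, and put $d_R=\dim R/n!$ and
$\widehat\chi_R=\sum_\sigma\chi_R(\sigma)\sigma\in\C[S_n]$. We use two classical
facts \cite[I.3, I.7]{M}: the Schur functions $s_R$ form a basis of $\PP$, and they
are given by the Frobenius formula
\begin{equation}\label{F}
s_R=\frac1{n!}\sum_{\sigma\in S_n}\chi_R(\sigma)\,T(\sigma)
=\frac1{n!}\,T(\widehat\chi_R).
\end{equation}
For a diagram $\Delta$ of degree $k$ put
\begin{equation}\label{phi}
\varphi_R(\Delta)=\frac{\kappa(\Delta)\,\chi_R(\Delta^{n-k})}{d_R\,(n-k)!}
\quad\text{if }k\le n,\qquad \varphi_R(\Delta)=0\quad\text{if }k>n.
\end{equation}

\begin{theorem}\label{schur}
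For all diagrams $\Delta$ and $R$,
$$\W(\Delta)\,s_R=\varphi_R(\Delta)\,s_R .$$
The Schur functions form a complete system of common eigenfunctions in $\PP$: they
are a basis, and every common eigenfunction is proportional to one of them.
\end{theorem}

\begin{proof}
By Schur's lemma, the central element $K=K_n(\Delta)$ acts in the representation
$R$ as the scalar $\chi_R(K)/\dim R$. For $k\le n$ the sum (\ref{Kf}) has
$n!/(n-k)!$ terms, all of cyclic type $\Delta^{n-k}$, and for $k>n$ it is empty.
So this scalar is $\varphi_R(\Delta)$. As $K$ is invariant under
$w\mapsto w^{-1}$, the coefficient of $\tau\in S_n$ in $\widehat\chi_RK$ is
$\chi_R(\tau K)=\varphi_R(\Delta)\chi_R(\tau)$. That is,
\begin{equation}\label{chi}
\widehat\chi_R\,K_n(\Delta)=\varphi_R(\Delta)\,\widehat\chi_R .
\end{equation}
Formulas (\ref{T}), (\ref{F}) and (\ref{chi}) give the eigenvalue equation.

For the last claim, it is enough to see that the eigenvalues determine $R$. Indeed,
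$\varphi_R([1])=n$, and the values $\varphi_R(\Delta)$ with $|\Delta|=n$ give
$\chi_R$ up to a factor.
\end{proof}

Theorems \ref{iso} and \ref{schur} together imply

\begin{corollary}
$\varphi_R(\Delta_1)\varphi_R(\Delta_2)=
\sum_\Delta C^\Delta_{\Delta_1\Delta_2}\varphi_R(\Delta)$.
\end{corollary}

\begin{example}
By (\ref{T}), the operator $\W([2])$ interchanges $p_1^2$ and $p_2$. Its
eigenvalues on $s_{[2]}=\frac12(p_1^2+p_2)$ and $s_{[1,1]}=\frac12(p_1^2-p_2)$ are
$1$ and $-1$.
\end{example}

\begin{remark}
The normalization (\ref{phi}) is that of \cite[(2), (3)]{MMN1}. The formula for
$\varphi_R(\Delta)$ printed in \cite[s.5]{MMN} contains $m_1$, and it agrees with
(\ref{phi}) when $\kappa(\Delta)$ and $|\Delta|$ in it refer to $\Delta$ with its
$m_1$ unit rows deleted. It has to be read in this way: literally it would give
$\varphi_{[1]}([1])=0$, whereas $\W([1])p_1=p_1$.
\end{remark}

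\begin{remark}
The same argument diagonalizes $\W_\infty$ on all polynomials in $X$. By
Lemma~\ref{key} and (\ref{chi}), every immanant $M_{ij}(\widehat\chi_R)$ is an
eigenfunction with the eigenvalues $\varphi_R(\Delta)$. The immanants span all
polynomials, since $\sum_{|R|=n}d_R\widehat\chi_R=1$ in $\C[S_n]$. Also, the proofs
of the multiplication rule and of the eigenvalue equation hold word for word for
an $N\times N$ matrix $X$ with $N$ finite.
\end{remark}

\section{{\bf Structure constants and Hurwitz numbers}}

1. Identify a diagram of degree $n$ with its class sum in $\C[S_n]$, and write
$\circ$ for the product of class sums. Define linear maps $\rho_q$ by
$\rho_q(\Delta)=\binom{m_1+q}{q}\Delta^q$. Then
$K_n(\Delta)=\rho_{n-|\Delta|}(\Delta)$ for $n\ge|\Delta|$, because a pair $(B,w)$
is specified by $w$ together with a choice of the $m_1$ fixed points of $w$ that
lie in $B$. Put
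$\{\Delta_1\Delta_2\}_n=\sum_{|\Delta|=n}C^\Delta_{\Delta_1\Delta_2}\Delta$.
Separating the diagrams of degree $n$ on the right of (\ref{KK}), we obtain

\begin{corollary}
For $n\ge n_0=\max(|\Delta_1|,|\Delta_2|)$,
$$\{\Delta_1\Delta_2\}_n=
\rho_{n-|\Delta_1|}(\Delta_1)\circ\rho_{n-|\Delta_2|}(\Delta_2)
-\sum_{q=n_0}^{n-1}\rho_{n-q}\big(\{\Delta_1\Delta_2\}_q\big).$$
\end{corollary}

In \cite[s.2]{MMN} this recursion serves as the definition of a product of
diagrams. That product is therefore the product of $A_\infty$, and it is
commutative and associative (Theorems 2.1 and 2.2 there). In particular,
$\{\Delta_1\Delta_2\}_n=\Delta_1\circ\Delta_2$ for $|\Delta_1|=|\Delta_2|=n$, so
$\psi$ induces in each degree the isomorphism $\psi_n$ of \cite[s.4]{MMN}.

2. For diagrams of degree $n$, the Hurwitz number
$\langle\Delta_1,\dots,\Delta_r\rangle$ counts the $n$-sheeted coverings of the
sphere, connected or not, with these ramification types over $r$ given points and
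no other ramification. Each covering is weighted by the inverse order of its
automorphism group. By the classical description through monodromy \cite{H}, this
number is $1/n!$ times the coefficient of the identity in
$\Delta_1\circ\dots\circ\Delta_r$. Thus the coefficient of $\Delta$ in
$\Delta_1\circ\Delta_2$ is $\langle\Delta_1,\Delta_2,\Delta\rangle/\kappa(\Delta)$,
and the corollary expresses all the structure constants of $A_\infty$ through
Hurwitz numbers.

Extend the bracket multilinearly, take a variable $\beta_\Upsilon$ for each diagram
$\Upsilon$, and put
$$\mathcal Z=\sum_{r\ge0}\ \sum_{\Delta_1,\dots,\Delta_r,\Delta}
\frac{\beta_{\Delta_1}\cdots\beta_{\Delta_r}}{r!}\,
\big\langle K_{|\Delta|}(\Delta_1),\dots,K_{|\Delta|}(\Delta_r),\Delta\big\rangle\,
p_\Delta .$$
This is the generating function of \cite[s.7]{MMN}, normalized so that
$\mathcal Z=e^{p_1}$ at $\beta=0$, as required there. For this, $p_\Delta$ must be
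taken without the factor $\kappa(\Delta)$.

\begin{theorem}[{\cite[Theorem 7.1]{MMN}}]
$\partial\mathcal Z/\partial\beta_\Upsilon=\W(\Upsilon)\mathcal Z$ for every
diagram $\Upsilon$.
\end{theorem}

\begin{proof}
For central $u_1,\dots,u_r\in\C[S_n]$, the monodromy description gives
$\sum_{|\Delta|=n}\langle u_1,\dots,u_r,\Delta\rangle\,p_\Delta
=T(u_1\cdots u_r)/n!$. Hence
$$\mathcal Z=\sum_{n\ge0}\frac1{n!}\,
T\Big(\exp\sum_{|\Delta|\le n}\beta_\Delta K_n(\Delta)\Big).$$
Differentiation in $\beta_\Upsilon$ multiplies the exponential by $K_n(\Upsilon)$.
By (\ref{T}), the operator $\W(\Upsilon)$ does the same.
\end{proof}

\end{document}
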